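\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\half}{\frac12}
\newcommand{\eps}{\epsilon}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Bes}{B^1_{\infty,1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A commutator proof for gravity-capillary waves]
{A commutator proof of low regularity well-posedness for gravity-capillary waves}
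\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Ai's theorem that the gravity-capillary water waves system is locally well-posed in $H^{s+\frac12}\times H^s$ for $s>\frac d2+2-\frac3{14}$ when $d=1$, and for $s>\frac d2+2-\frac37$ when $d\ge2$. The underlying Strichartz estimate is proved without a parametrix. It comes from a Gronwall bound on the commutator of the position operators at two times, together with a Hardy inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the initial value problem for irrotational water waves driven by gravity and surface tension.

At time $t$ the fluid fills the set $\{(x,y)\in\OO: y<\eta(t,x)\}$, where the container $\OO\subseteq\R^d\times\R$ is open and connected. Its only boundary is the bottom, which may be rough or empty; thus $\OO$ contains the free surface and the region above it. We say that the depth is at least $h>0$ if
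\begin{equation}\label{width}
\{(x,y):\eta(t,x)-h<y<\eta(t,x)\}\subseteq\OO.
\end{equation}
The velocity potential $\phi$ is harmonic and satisfies the Neumann condition on the bottom. Write $\psi$ for its trace on the surface and $G(\eta)\psi=(\D_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}$. With gravity and surface tension normalized to one, the equations of Zakharov \cite{Z} and Craig-Sulem \cite{CS} are
\begin{equation}\label{zak}
\begin{cases}
\D_t\eta=G(\eta)\psi,\\[2pt]
\displaystyle \D_t\psi=-\eta+\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}-\half|\nabla\psi|^2+\half\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\nabla\eta|^2}.
\end{cases}
\end{equation}
We measure $U=(\eta,\psi)$ in the spaces
\[
\HH^s=H^{s+\half}(\R^d)\times H^s(\R^d),\qquad \WW^r=W^{r+\half,\infty}(\R^d)\times W^{r,\infty}(\R^d).
\]

\medskip

The critical exponent for \eqref{zak} is $s=\frac d2+\frac32$. Alazard-Burq-Zuily \cite{ABZcap} reached $s>\frac d2+2$ by energy estimates, after transforming the system into the paradifferential equation
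\begin{equation}\label{para}
\D_tu+T_V\cdot\nabla u+iT_\gamma u=f.
\end{equation}
Here $V$ is the horizontal velocity at the surface, and
\begin{equation}\label{gamma}
\gamma=\gamma_0(\nabla\eta,\xi),\qquad \gamma_0(z,\xi)=\Big(|\xi|^2-\frac{(z\cdot\xi)^2}{1+|z|^2}\Big)^{\frac34}.
\end{equation}
A Strichartz estimate for \eqref{para} that gains $\mu$ derivatives over the Sobolev embedding lowers this threshold by $\mu$, provided that it holds for coefficients as rough as the solution. This strategy originates in the work of Bahouri-Chemin \cite{BC} and Tataru \cite{T3} on quasilinear wave equations.

For $d=1$, Strichartz estimates were obtained by Christianson-Hur-Staffilani \cite{CHS} and Alazard-Burq-Zuily \cite{ABZstr}. Nguyen \cite{N} proved well-posedness for all $\mu<\frac14$, by a change of variables special to that dimension. In arbitrary dimension, de Poyferr\'e-Nguyen \cite{PN0,PN} developed the energy theory down to $s>\frac d2+\frac32$, and constructed a semiclassical parametrix which gave $\mu<\frac3{20}$ for $d=1$ and $\mu<\frac3{10}$ for $d\ge2$. Ai \cite{Ai} improved these exponents. His result, which to our knowledge is still the best one for $d\geq 2$, is the theorem that we reprove.

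\begin{theorem}[Ai]\label{t:main}
Let $\mu<\frac3{14}$ and $p=4$ if $d=1$. Let $\mu<\frac37$ and let $p>2$ be close to $2$ if $d\ge2$. Suppose that
\[
s>\frac d2+2-\mu,\qquad 2<r<s-\frac d2+\mu,
\]
and that $(\eta_0,\psi_0)\in\HH^s$ has depth at least $h$. Then for some $T>0$, the system \eqref{zak} has exactly one solution $U\in C([0,T];\HH^s)$ with these data. Moreover,
\begin{enumerate}[i)]
\item the depth is at least $h/2$ on $[0,T]$;
\item $U\in L^p([0,T];\WW^r)$;
\item the solution map is continuous from a neighborhood of $(\eta_0,\psi_0)$ in $\HH^s$ to $C([0,T];\HH^s)$.
\end{enumerate}
\end{theorem}

For $d\ge2$ the proof in \cite{Ai} takes $p=2+\eps$. Here any finite $p>2$ with $\mu<\frac6{7p}$ is allowed.

\medskip

The hard step is a dispersive estimate for symbols with two spatial derivatives in $L^1_tL^\infty_x$. In \cite{Ai}, following Koch-Tataru \cite{KT}, it is derived from the representation of the propagator through the FBI transform \cite{Tphase,MMT} and an analysis of the Hamilton flow. We obtain the decay that is needed without representing the propagator at all.

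For the free Schr\"odinger flow, decay can be read off from the conserved operator $x-tD$. For a general unitary flow $S(t)$ we use $Z=S(t)xS(t)^*$, which is conserved by definition. We need just one fact about it: on short time intervals, $t^{-1}[x_j,Z_k]$ is close in operator norm to a constant invertible matrix. This follows from Gronwall's inequality. A Hardy inequality turns it into the decay $t^{-\theta}$ for any $\theta<\min(1,\frac d2)$. That is less than the true rate $t^{-d/2}$, but an $L^p_tL^\infty_x$ estimate only requires $\theta=2/p$. So the argument has no wave packets, bicharacteristics or oscillatory integrals, and it needs no calculus for exotic symbol classes.

Several of the ideas are borrowed. Decay by commuting operators goes back to Ginibre-Velo \cite{GV} and Klainerman \cite{K}. Oh-Pasqualotto-Tang \cite{OPT} recently used approximately commuting operators for the long time behavior of asymptotically flat Schr\"odinger equations. Lemma~\ref{l:hardy} combines the classical commutator proof of Hardy's inequality with a differential inequality in the manner of Mourre \cite{M}. Lemma~\ref{l:lip} is a known operator Lipschitz bound, due to Peller \cite{P} and, in several variables, Nazarov-Peller \cite{NP}; we include a short proof. The smoothing of the coefficients and the uneven partition of time in Section~\ref{s:rough} are those of \cite{BC,T3,Ai}. Like Ai, we take the paradifferential reduction and the energy and difference estimates from \cite{PN0}. No result of \cite{Ai} is used.

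\medskip

Section~\ref{s:comm} contains the Hardy inequality and the rules for estimating commutators. Section~\ref{s:strich} proves dispersive and Strichartz estimates on short intervals, and Section~\ref{s:rough} sums them to obtain the estimate for \eqref{para}. Section~\ref{s:lwp} deduces Theorem~\ref{t:main}. There we write out the proofs of continuity and uniqueness, for which \cite{Ai} refers to earlier work.

\subsection{Notation}
We write $D=-i\nabla$ and $P_{\le K}=\varphi(D/K)$, where $\varphi$ is a smooth radial cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The letters $\lambda,\nu$ denote dyadic integers, $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. We set
\[
\|c\|_{C_*^\sigma}=\sup_\lambda\lambda^\sigma\|P_\lambda c\|_{L^\infty},\qquad \|c\|_{\Bes}=\sum_\lambda\lambda\|P_\lambda c\|_{L^\infty}.
\]
A norm without subscript is the $L^2$ norm or the operator norm on $L^2$. For tuples we take the Euclidean length of the vector of norms. For an operator, $\re Y=\half(Y+Y^*)$. Finally, $\FF$ denotes nondecreasing functions that may change from line to line.

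\section{The commutator bounds}\label{s:comm}

In this section a \emph{symmetric operator} is a continuous map of the Schwartz space $\Sch$ to itself that is symmetric for the $L^2$ inner product. The first lemma says that a Hardy inequality holds for any operators whose commutators with $x$ are close to those of $D$.

\begin{lemma}\label{l:hardy}
Let $0<\theta<\min(1,\frac d2)$ and $\eps_0=\frac{d-2\theta}{3d+1}$. Let $L_1,\dots,L_d$ be symmetric operators with
\[
\|i[L_j,x_k]-\delta_{jk}\|\le\eps_0,\qquad 1\le j,k\le d.
\]
Then for all $u\in\Sch$, $x_0\in\R^d$ and $\rho,R>0$,
\[
\Big\|\Big\langle\frac{x-x_0}\rho\Big\rangle^{-1}u\Big\|\le C_{d,\theta}\Big(\frac\rho R\Big)^\theta\big(\|u\|+R\|Lu\|\big).
\]
\end{lemma}

\begin{proof}
By translation and scaling, we may take $x_0=0$, $R=1$ and $\|u\|+\|Lu\|=1$. The case $\rho\ge1$ is trivial. Put
\[
w=\frac1{\rho^2+|x|^2},\qquad I(\rho)=\langle wu,u\rangle=\|\rho wu\|^2+\|xwu\|^2.
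\]
We must show that $\rho^{2-2\theta}I(\rho)\lesssim1$ for $\rho\le1$. With $C_{jk}=i[L_j,x_k]$, we have the identity
\begin{equation}\label{identity}
i[L_j,x_jw]=w\Big(\rho^2C_{jj}+\sum_k\big(x_kC_{jj}x_k-x_jC_{jk}x_k-x_kC_{jk}x_j\big)\Big)w.
\end{equation}
Indeed, on expanding the commutators the sum over $k$ collapses to $i(|x|^2L_jx_j-x_jL_j|x|^2)$, so the large bracket equals $i(w^{-1}L_jx_j-x_jL_jw^{-1})$.

Sum \eqref{identity} over $j$ and evaluate the quadratic form at $u$. The left side is at most
\[
2\|Lu\|\|xwu\|\le2I^{\half}\le\eps_0I+\eps_0^{-1}.
\]
On the right, replacing $C_{jk}$ by $\delta_{jk}$ costs at most $3d\eps_0I$, and leaves
\[
\big\langle\big((d-2)w+2\rho^2w^2\big)u,u\big\rangle=(d-2)I-\rho I'.
\]
By the choice of $\eps_0$, this gives $-\rho I'\le(2-2\theta)I+\eps_0^{-1}$, that is,
\[
-(\rho^{2-2\theta}I)'\le\eps_0^{-1}\rho^{1-2\theta}.
\]
The right side is integrable on $(0,1)$ since $\theta<1$, and $I(1)\le1$.
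\end{proof}

Next we control commutators with functions of $x$ and $D$. Let $Z$ be symmetric, and let $Y$ be a real linear function of $x$, a real linear function of $D$, or a real function in $H^\infty$. The formula $[e^{iY},Z]=i\int_0^1e^{i\tau Y}[Y,Z]e^{i(1-\tau)Y}d\tau$ gives
\begin{equation}\label{exp}
\|[e^{iY},Z]\|\le\|[Y,Z]\|.
\end{equation}

\begin{lemma}\label{l:lip}
If $Z$ is symmetric and $c\in H^\infty$, then $\|[c,Z]\|\le C_d\|c\|_{\Bes}\|[x,Z]\|$.
\end{lemma}

\begin{proof}
By dyadic decomposition and scaling, it suffices to prove the bound with $\|c\|_{L^\infty}$ in place of $\|c\|_{\Bes}$ when $c=P_{\le2}c$. Factor the convolution kernel of $P_{\le2}$ as $\phi\chi$, with $\phi=\langle x\rangle^{-2d}$ and $\chi\in\Sch$ real. Writing $\phi_y=\phi(\cdot-y)$, we have $c=\int c(y)\phi_y\chi_y\,dy$. Hence for $f,g\in\Sch$,
\begin{equation}\label{split}
\langle[c,Z]f,g\rangle=\int c(y)\Big(\langle[\chi_y,Z]f,\phi_yg\rangle-\langle\chi_yf,[\phi_y,Z]g\rangle\Big)dy.
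\end{equation}
Clearly $\int\|\phi_yg\|^2dy\lesssim\|g\|^2$. By Plancherel's theorem in $y$ and \eqref{exp},
\[
\int\|[\phi_y,Z]g\|^2dy=C\int|\hat\phi(\xi)|^2\|[e^{i\xi\cdot x},Z]g\|^2d\xi\lesssim\|\nabla\phi\|^2\,\|[x,Z]\|^2\|g\|^2.
\]
The same two bounds hold for $\chi$. Now apply the Cauchy-Schwarz inequality to \eqref{split}.
\end{proof}

Our symbols depend on $x$ only through a coefficient $\zeta\in H^\infty(\R^d;\R^n)$. For $b(z,\xi)\in C_c^\infty(\R^n\times\R^d)$ and a frequency $\lambda$, we set
\begin{equation}\label{op}
\Op(b)=b(\zeta(x),D/\lambda)=\iint\hat b(\alpha,\beta)\,e^{i\alpha\cdot\zeta(x)}e^{i\beta\cdot D/\lambda}\,d\alpha\,d\beta,
\end{equation}
with the factors of $2\pi$ absorbed in $\hat b$.

\begin{lemma}\label{l:op}
Let $\|\zeta\|_{\Bes}\le M$. The following hold with constants independent of $\lambda$ and $\zeta$.
\begin{enumerate}[(a)]
\item $\Op(b)$ is bounded. Replacing $\zeta$ by any bounded $\zeta'$ changes it by $O(\|\zeta-\zeta'\|_{L^\infty})$.
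\item For symmetric $Z$,
\[
\|[\Op(b),Z]\|\le C_bM\|[x,Z]\|+\lambda^{-1}\||\beta|\hat b\|_{L^1}\|[D,Z]\|.
\]
\item Let $\phi\in C_c^\infty$ and $\|c\|_{W^{1,\infty}}\lesssim1$. Then $\Op(b)$, $\phi(D/\lambda)$ and $c$ commute with one another up to errors of norm $O(\lambda^{-1})$. If $b$ is real, then $\re\Op(b)=\Op(b)+O(\lambda^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we estimate the integrand of \eqref{op}, which is a product of unitary operators. Part (a) is immediate. Part (b) follows from \eqref{exp} and Lemma~\ref{l:lip}. For (c), note that $e^{i\beta\cdot D/\lambda}$ is a translation, so $\|[e^{i\beta\cdot D/\lambda},g]\|\le\lambda^{-1}|\beta|\|\nabla g\|_{L^\infty}$, and take $g=c$ or $g=e^{i\alpha\cdot\zeta}$.
\end{proof}

\section{Strichartz estimates on short intervals}\label{s:strich}

We now let $\zeta$ depend on $t$ in a compact interval $J$, with $\zeta\in L^\infty(J;H^k)$ for every $k$. The quantitative assumptions are
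\begin{equation}\label{zeta}
\sup_{t\in J}\|\zeta(t)\|_{\Bes}\le M,\qquad |J|\Big(1+\int_J\|\nabla\zeta(t)\|_{\Bes}\,dt\Big)\le\kappa,
\end{equation}
where $\kappa\le1$ will be small. All constants in this section, including $\kappa$, are independent of $\lambda$, $\zeta$ and $J$. We first treat symbols whose Hessian in $\xi$ is nearly constant.

\begin{proposition}\label{p:disp}
Let $0<\theta<\min(1,\frac d2)$. Let $q(\xi)$ be a real quadratic polynomial with invertible Hessian $Q$, and let $b\in C_c^\infty$ be real, with
\begin{equation}\label{small}
\||\beta|^2\hat b\|_{L^1}\le\eps
\end{equation}
for a small $\eps=\eps(d,\theta,Q)$. Assume \eqref{zeta} with a small $\kappa=\kappa(d,\theta,Q,b,M)$. Then the unitary propagator $S(t,\tau)$ of
\[
\D_t+i\lambda A(t),\qquad A(t)=q(D/\lambda)+\re\Op(b),
\]
satisfies
\[
\|P_{\le2\lambda}S(t,\tau)P_{\le2\lambda}\|_{L^1\to L^\infty}\lesssim\lambda^d(\lambda|t-\tau|)^{-\theta},\qquad t,\tau\in J.
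\]
\end{proposition}

\begin{proof}
Fix $\tau$ and $k$, and set
\[
Z_k(t)=S(t,\tau)\,x_k\,S(\tau,t),\qquad X=i\lambda[x,Z_k],\qquad \Xi=i[D,Z_k].
\]
Thus $X(\tau)=0$ and $\Xi(\tau)=e_k$, the $k$th basis vector.

\emph{Step 1: $X$ and $\Xi$ are bounded.} This step is qualitative, and its bounds may depend on $\lambda$ and $\zeta$. Call an operator regular if it and all its iterated commutators with $x$ and $D$ are bounded. Regular operators preserve $\Sch$ and form an algebra, which contains $\re\Op(b)$. Conjugation by $S_0=e^{-i(t-\tau)\lambda q(D/\lambda)}$ preserves the span of $1,x,D$, and therefore preserves this algebra. So the Dyson series gives $S(t,\tau)=S_0W$, with $W$ unitary and regular, uniformly on $J$. Consequently $Z_k=S_0(x_k+[W,x_k]W^*)S_0^*$ is a linear combination of $1,x,D$ plus a regular operator. In particular $X$ and $\Xi$ are bounded on $J$. Let $\Theta=\sup_J\|\Xi\|$.

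\emph{Step 2: Gronwall's inequality.} The operation $\DD Y=\D_tY+i\lambda[A,Y]$ obeys the product rule, and $\DD Z_k=0$. Conjugating by the propagator shows that
\[
\|Y(t)\|\le\|Y(\tau)\|+\Big|\int_\tau^t\|\DD Y\|\,dt'\Big|.
\]
A direct computation gives
\[
\DD x_j=(\D_jq)(D/\lambda)+\re\Op(\D_{\xi_j}b),\qquad
\DD D_j=-\lambda\re\big(\D_j\zeta\cdot\Op(\nabla_zb)\big).
\]
Now $\DD X=i\lambda[\DD x,Z_k]$ and $\DD\Xi=i[\DD D,Z_k]$. Since $Z_k$ is symmetric, $\|[\re Y,Z_k]\|\le\|[Y,Z_k]\|$. Hence Lemmas~\ref{l:lip} and~\ref{l:op}, with \eqref{small}, give
\begin{align}
\|\DD X-Q\Xi\|&\le C\|X\|+d\eps\|\Xi\|,\label{DX}\\
\|\DD\Xi\|&\le C\big(1+\|\nabla\zeta\|_{\Bes}\big)\|X\|+C\|\Xi\|.\label{DXi}
\end{align}
From \eqref{DX} and Gronwall's inequality, $\|X(t)\|\le C\Theta|t-\tau|$. From \eqref{DXi} and \eqref{zeta} we then get $\|\Xi-e_k\|\le C\kappa\Theta$, so that $\Theta\le2$ for small $\kappa$. Returning to \eqref{DX}, we find $\|\DD X-Qe_k\|\le2d\eps+C\kappa\le3d\eps$. Therefore
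\begin{equation}\label{twist}
\big\|i\lambda[x_j,Z_k(t)]-(t-\tau)Q_{jk}\big\|\le3d\eps|t-\tau|,\qquad 1\le j,k\le d.
\end{equation}

\emph{Step 3: Hardy's inequality.} Let $g_y=P_{\le2\lambda}\delta_y$, so that $\|\langle\lambda(x-y)\rangle g_y\|\lesssim\lambda^{d/2}$. The kernel to be estimated is $\langle u,g_{x_0}\rangle$, where $u=S(t,\tau)g_y$. For $t\ne\tau$, set
\[
L=-\frac\lambda{t-\tau}\,Q^{-1}(Z(t)-y).
\]
By \eqref{twist}, $L$ satisfies the hypothesis of Lemma~\ref{l:hardy} once $\eps$ is small in terms of $d,\theta,Q$. Since $(Z(t)-y)u=S(t,\tau)(x-y)g_y$, we have
\[
\|u\|+|t-\tau|\|Lu\|\lesssim\lambda^{d/2}.
\]
Lemma~\ref{l:hardy}, with $\rho=\lambda^{-1}$ and $R=|t-\tau|$, now yields
\[
|\langle u,g_{x_0}\rangle|\lesssim\lambda^{d/2}\|\langle\lambda(x-x_0)\rangle^{-1}u\|\lesssim\lambda^d(\lambda|t-\tau|)^{-\theta}.\qedhere
\]
\end{proof}

A finite partition of unity removes the restriction on the Hessian. From now on we write $p_0=4$ if $d=1$ and $p_0=2$ if $d\ge2$.

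\begin{theorem}\label{t:short}
Let $p_0<p<\infty$. Let $a\in C_c^\infty(\R^n\times\R^d)$ be real, with $\det\D_\xi^2a\ne0$ on
\[
\mathcal K=\{|z|\le M\}\times\{\tfrac12\le|\xi|\le2\}.
\]
Assume \eqref{zeta} and
\begin{equation}\label{osc}
\|\zeta(t)-\zeta(\tau)\|_{L^\infty}\le\kappa,\qquad t,\tau\in J,
\end{equation}
with a small $\kappa=\kappa(a,p,M)$. If $v\in C(J;L^2)$ has spectrum in $\{\frac\lambda2\le|\xi|\le2\lambda\}$ and solves $(\D_t+i\lambda\Op(a))v=F$, then
\[
\|v\|_{L^p(J;L^\infty)}\lesssim\lambda^{\frac d2-\frac1p}\big(\|v\|_{L^\infty(J;L^2)}+\|F\|_{L^1(J;L^2)}\big).
\]
\end{theorem}

\begin{proof}
Let $\theta=2/p$, so that $\theta<\min(1,\frac d2)$. For an operator $A$ as in Proposition~\ref{p:disp}, the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give
\[
\|P_{\le2\lambda}S(t,\tau)g\|_{L^p_tL^\infty_x}\lesssim\lambda^{\frac d2-\frac1p}\|g\|.
\]
By Duhamel's formula and Minkowski's inequality,
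\begin{equation}\label{model}
\|P_{\le2\lambda}w\|_{L^pL^\infty}\lesssim\lambda^{\frac d2-\frac1p}\big(\|w\|_{L^\infty L^2}+\|(\D_t+i\lambda A)w\|_{L^1L^2}\big).
\end{equation}

Near each $(z_0,\xi_0)\in\mathcal K$, we can write $a=q+b$ with $q,b$ as in Proposition~\ref{p:disp}. To see this, let $q$ be the second order Taylor polynomial of $a(z_0,\cdot)$ at $\xi_0$, and set
\[
b=(a-q)\,\chi_0\Big(\frac{z-z_0}{\delta^3},\frac{\xi-\xi_0}\delta\Big),
\]
where $\chi_0\in C_c^\infty$ equals $1$ near the origin. The function $b(z_0+\delta^3z,\xi_0+\delta\xi)$ has fixed support and is $O(\delta^3)$ with all its derivatives. Hence $\||\beta|^2\hat b\|_{L^1}=O(\delta)$, and \eqref{small} holds for small $\delta$.

Cover $\mathcal K$ by finitely many open sets on which such a decomposition holds. Choose finite smooth partitions of unity $\{\chi\}$ on $\{|z|\le M\}$ and $\{\phi\}$ on $\{\half\le|\xi|\le2\}$, so fine that each $\supp\chi\times\supp\phi$ lies in one of these sets. Fix $\tau\in J$ and write $c=\chi(\zeta(\tau,x))$ and $\Phi=\phi(D/\lambda)$. Then
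\[
v=\sum_{\chi,\phi}P_{\le2\lambda}\Phi cv.
\]
Consider one term, with its $q$, $b$ and $A$. For small $\kappa$, \eqref{osc} ensures that $a=q+b$ at $(\zeta(t,x),\xi)$ whenever $c(x)\phi(\xi)\ne0$. By Lemma~\ref{l:op}(c), modulo operators of norm $O(\lambda^{-1})$,
\[
A\Phi c\equiv c\big((q\phi)(D/\lambda)+\Op(b\phi)\big)=c\Op(a)\Phi\equiv\Phi c\Op(a).
\]
Thus $\|(\D_t+i\lambda A)\Phi cv\|\lesssim\|v\|+\|F\|$, and we apply \eqref{model} to $w=\Phi cv$.
\end{proof}

\section{Strichartz estimates for rough surfaces}\label{s:rough}

We turn to the linear equation \eqref{para}. Time norms are now taken over $[0,T]$, with $T\le1$.

\begin{theorem}\label{t:rough}
Let $s>\frac d2+\frac32$, $p_0<p<\infty$ and $\sigma\in\R$. Let $\eta$ and $V$ be real, with
\[
\|\eta\|_{L^\infty H^{s+\half}}+\|(\D_t\eta,V)\|_{L^\infty H^{s-1}}\le M,\qquad
\|\nabla\eta\|_{L^1C_*^{3/2}}+\|V\|_{L^1C_*^1}\le N.
\]
If $u$ solves \eqref{para}, \eqref{gamma} and $\|u\|_{L^\infty H^\sigma}\le1$, then
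\begin{equation}\label{dyadic}
\|P_\lambda u\|_{L^pL^\infty}\le\FF(M)\,\lambda^{\frac d2-\sigma-\frac6{7p}}\Big(1+N+\|P_\lambda f\|_{L^1H^{\sigma-\half}}\Big)^{\frac1p}.
\end{equation}
Consequently, for $\mu<\frac6{7p}$, every solution of \eqref{para} satisfies
\begin{equation}\label{linear}
\|u\|_{L^pC_*^{\sigma-\frac d2+\mu}}\le\FF(M+N)\big(\|u\|_{L^\infty H^\sigma}+\|f\|_{L^1H^{\sigma-\half}}\big).
\end{equation}
\end{theorem}

\begin{proof}
Implicit constants may depend on $M$. By Bernstein's inequality we may assume that $\lambda$ is large. Set
\[
m(t)=1+\|\nabla\eta(t)\|_{C_*^{3/2}}+\|V(t)\|_{C_*^1}+\|P_\lambda f(t)\|_{H^{\sigma-\half}}.
\]

\emph{Step 1: Smoothing the coefficients.} Let
\[
\zeta^0=(\nabla\eta,\lambda^{-\half}V),\qquad \zeta=P_{\le K}\zeta^0,\qquad K=\lambda^{\frac47}.
\]
By Sobolev embedding, $\nabla\eta$ is bounded in $\Bes$, while $\D_t\eta$ and $V$ are bounded in $C_*^{1/2}$. Hence $\|\zeta^0\|_{L^\infty}+\|\zeta\|_{\Bes}\le CM$, and
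\begin{equation}\label{coeff}
\begin{gathered}
\|\zeta-\zeta^0\|_{L^\infty}\lesssim K^{-\frac32}m,\qquad \|\nabla\zeta\|_{\Bes}\lesssim K^{\half}m,\\
\|\zeta(t)-\zeta(\tau)\|_{L^\infty}\lesssim K^{\half}|t-\tau|+\lambda^{-\half}.
\end{gathered}
\end{equation}
For $z=(z',z'')\in\R^{2d}$, choose a real $a\in C_c^\infty$ with
\[
a(z,\xi)=\gamma_0(z',\xi)+z''\cdot\xi\qquad\text{near }\{|z|\le CM\}\times\{\tfrac12\le|\xi|\le2\}.
\]
Its Hessian in $\xi$ is positive definite there, because $\gamma_0(z',\cdot)$ is $|\xi|^{3/2}$ composed with an invertible linear map.

If a symbol $g$ has order $l$ and regularity $W^{\rho,\infty}$ in $x$, with $0<\rho\le1$, then the standard paradifferential calculus gives
\[
\|P_\lambda T_gu-g(x,D)P_\lambda u\|\lesssim\lambda^{l-\rho-\sigma}\|u\|_{H^\sigma};
\]
see \cite[Theorem 2.6]{ABZgrav} and \cite[Section 2.2]{PN}. We use this for $\gamma$ with $(l,\rho)=(\frac32,1)$, and for $V\cdot\xi$ with $(l,\rho)=(1,\half)$. Both errors are $O(\lambda^{\half-\sigma})$. Next, Lemma~\ref{l:op}(a) lets us replace $\zeta^0$ by $\zeta$. Since $\lambda^{\frac32}K^{-\frac32}=\lambda^{\frac9{14}}$, we obtain
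\begin{equation}\label{source}
\big\|\big(\D_t+i\lambda^{\frac32}\Op(a)\big)P_\lambda u(t)\big\|\lesssim\lambda^{\frac9{14}-\sigma}m(t).
\end{equation}

\emph{Step 2: Partitioning time.} For a small $\delta=\delta(M)$, cut $[0,T]$ into $O\big(\lambda^{\frac9{14}}(1+\|m\|_{L^1})\big)$ intervals $I$ with
\[
|I|\le\int_Im\,dt\le\delta\lambda^{-\frac9{14}}.
\]
In the time variable $t'=\lambda^{\half}t$, the operator in \eqref{source} becomes $\lambda^{\half}(\D_{t'}+i\lambda\Op(a))$. By \eqref{coeff}, each $I$ becomes an interval $J$ on which
\[
|J|\le\delta\lambda^{-\frac17},\qquad \int_J\|\nabla\zeta\|_{\Bes}\,dt'\lesssim\delta\lambda^{\frac17},\qquad \|\zeta(t')-\zeta(\tau')\|_{L^\infty}\lesssim\lambda^{-\frac5{14}}.
\]
So \eqref{zeta} and \eqref{osc} hold for small $\delta$ and large $\lambda$. By \eqref{source}, the source has norm $O(\lambda^{-\sigma})$ in $L^1(J;L^2)$. Theorem~\ref{t:short} gives, in the original time variable,
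\[
\|P_\lambda u\|_{L^p(I;L^\infty)}\lesssim\lambda^{\frac d2-\sigma-\frac3{2p}}.
\]
Adding the $p$th powers proves \eqref{dyadic}, because $\frac32-\frac9{14}=\frac67$. Estimate \eqref{linear} follows by homogeneity and summation over $\lambda$.
\end{proof}

\section{Well-posedness for the gravity-capillary system}\label{s:lwp}

Let $\mu,s,r$ and $(\eta_0,\psi_0)$ be as in Theorem~\ref{t:main}. Increasing $\mu$ if necessary, we may assume $\mu>0$. Fix $p>p_0$ with $\mu<\frac6{7p}$. When $d=1$, the assertion for $L^4$ will follow from that for $L^p$. Note that
\[
s>\frac d2+\frac32,\qquad 2<r<s-\frac d2+\half.
\]
We call $U=(\eta,\psi)$ \emph{admissible} if $\|\eta-\eta_0\|_{L^\infty}<\frac34h$. Admissible surfaces stay at a fixed positive distance from the bottom, on which the constants below may depend.

\subsection{Results from the energy theory}
Write \eqref{zak} as $\D_tU=\NN(U)$. The components of the velocity at the surface are
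\[
B=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{1+|\nabla\eta|^2},\qquad V=\nabla\psi-B\nabla\eta.
\]
For admissible $U,U'$ in a bounded subset of $\HH^s$, \cite[Theorems 3.12 and 5.2]{ABZgrav} give
\begin{gather*}
\|G(\eta)g\|_{H^{\sigma-1}}\lesssim\|g\|_{H^\sigma},\qquad \tfrac12\le\sigma\le s,\\
\|(G(\eta)-G(\eta'))g\|_{H^{s-2}}\lesssim\|\eta-\eta'\|_{H^{s-1}}\|g\|_{H^s}.
\end{gather*}
By the Sobolev product rules, it follows that
\begin{equation}\label{basic}
\begin{aligned}
\|(V,B)\|_{H^{s-1}}+\|\NN(U)\|_{\HH^{s-\frac32}}&\lesssim1,\\
\|\NN(U)-\NN(U')\|_{\HH^{s-\frac52}}&\lesssim\|U-U'\|_{\HH^{s-1}},\\
\|B-B'\|_{H^{s-\frac52}}&\lesssim\|U-U'\|_{\HH^{s-\frac32}}.
\end{aligned}
\end{equation}

The unknown in \eqref{para} is
\begin{equation}\label{u}
u=T_{\mathsf p}\eta+iT_{\mathsf q}(\psi-T_B\eta),\qquad
\mathsf p=\mathsf p_0(\nabla\eta,\xi)+\mathsf p_1(\nabla\eta,\xi)\cdot\nabla^2\eta,\quad \mathsf q=\mathsf q(\nabla\eta).
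\end{equation}
The functions $\mathsf p_0,\mathsf p_1,\mathsf q$ are smooth for $\xi\ne0$, and homogeneous in $\xi$ of degrees $\half,-\half,0$. Both $\mathsf p_0$ and $\mathsf q$ are positive and even in $\xi$. Their formulas will not be needed.

\begin{theorem}[de Poyferr\'e-Nguyen \cite{PN0}]\label{t:PN}
Let $U$ be an admissible solution of \eqref{zak} on $[0,T]$, $T\le1$, for which $M=\|U\|_{L^\infty\HH^s}$ and $N=\|U\|_{L^1\WW^r}$ are finite.
\begin{enumerate}[(a)]
\item The function \eqref{u} solves \eqref{para}. For almost every $t$, and for every $t$ if $U$ is smooth,
\[
\|f(t)\|_{H^{s-\half}}+\|V(t)\|_{W^{1,\infty}}\le\FF(\|U(t)\|_{\HH^s})\big(1+\|U(t)\|_{\WW^r}\big).
\]
\item $M\le\FF\big(\|U(0)\|_{\HH^s}+T\FF(M)+N\big)$.
\item Admissible data in $\HH^\infty$ launch a smooth solution \cite{ABZcap}. It continues as long as it is admissible and $M+N$ stays bounded, and it satisfies
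\[
\|U\|_{L^\infty\HH^{s+1}}\le\FF(M+N)\|U(0)\|_{\HH^{s+1}}.
\]
\item Let $U,U'$ be admissible solutions of norm at most $R$ in $L^\infty\HH^s\cap L^{p_0}\WW^r$. Suppose that the linear equations \eqref{para} with their coefficients satisfy \eqref{linear} for every $\sigma$, with time exponent $p_0$, constant $\FF(R)$, and a gain $\mu\le\half$ such that $r<s-\frac d2+\mu$. Then
\[
\|U-U'\|_{L^\infty\HH^{s-\frac32}}\le\FF(R)\|U(0)-U'(0)\|_{\HH^{s-\frac32}}.
\]
\end{enumerate}
\end{theorem}

We follow the numbering of the arXiv version of \cite{PN0}. Part (a) is in Section 3 there; see also \cite[Section 2.1]{PN}. In those references $f=f_0-iT_\omega u$, where $f_0$ obeys the bound in $H^s$ and $\omega$ is a symbol of order $\half$ controlled by $\|\eta\|_{W^{2,\infty}}$. Part (b) is Theorem 1.1, and part (c) is Theorem 1.3 with Remark 1.4. Part (d) is Theorem 5.9 with the accompanying remark. That theorem is stated for the gain then available, and the remark records that a better linear estimate gives it with the better gain. It is used in this way in \cite{N}. In our setting, the hypothesis on \eqref{para} in (d) holds by Theorem~\ref{t:rough}, \eqref{basic} and (a).

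\subsection{The a priori bound}
We first transfer \eqref{dyadic} from $u$ to $U$.

\begin{lemma}\label{l:transfer}
Let $U(t)$ be an admissible curve, not necessarily a solution, with $\|U\|_{L^\infty\HH^s}+\|\D_t\eta\|_{L^\infty H^{s-1}}\le M$. Define $u$ by \eqref{u} and $f$ by \eqref{para}. Then for every $\nu$,
\[
\sum_{\lambda\le\nu}\|P_\lambda U\|_{L^p\WW^r}\le\FF(M)\Big(1+\|U\|_{L^1\WW^r}+\|V\|_{L^1W^{1,\infty}}+\sup_{\lambda\le C\nu}\|P_\lambda f\|_{L^1H^{s-\half}}\Big)^{\frac1p}.
\]
\end{lemma}

\begin{proof}
Since $\nabla^2\eta$ and $B$ are bounded, $u$ is bounded in $H^s$, and the contribution of $\mathsf p_1$ to $u$ is bounded in $H^{s+1}$. The operators $T_{\mathsf p_0}$ and $T_{\mathsf q}$ preserve real functions and have elliptic symbols that are Lipschitz in $x$. By the composition rule \cite[Theorem 2.6]{ABZgrav},
\[
\|\eta-T_{1/\mathsf p_0}\re u\|_{H^{s+\frac32}}+\|\psi-T_B\eta-T_{1/\mathsf q}\im u\|_{H^{s+1}}\le\FF(M).
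\]
A paradifferential operator of order $l$ moves frequencies by a bounded factor, and has norm $O(\lambda^l)$ on bounded functions of frequency $\lambda$. Therefore
\[
\|P_\lambda U\|_{\WW^r}\le\FF(M)\,\lambda^r\Big(\lambda^{\frac d2-s-1}+\sum_{\lambda/C\le\lambda'\le C\lambda}\|P_{\lambda'}u\|_{L^\infty}\Big).
\]
Apply \eqref{dyadic} with $\sigma=s$. The sum over $\lambda$ converges because $r<s-\frac d2+\frac6{7p}$.
\end{proof}

Let $U$ be a smooth admissible solution and $M=\|U\|_{L^\infty\HH^s}$. Lemma~\ref{l:transfer} and Theorem~\ref{t:PN}(a) give $\|U\|_{L^p\WW^r}\le\FF(M)(1+\|U\|_{L^p\WW^r})^{1/p}$, and hence
\begin{equation}\label{apriori}
\|U\|_{L^p\WW^r}\le\FF(M).
\end{equation}
By H\"older's inequality in time, Theorem~\ref{t:PN}(b) and \eqref{basic},
\[
M\le\FF\big(\|U(0)\|_{\HH^s}+T^{\half}\FF(M)\big),\qquad \|\eta(t)-\eta(0)\|_{L^\infty}\le T\FF(M).
\]
A continuity argument and Theorem~\ref{t:PN}(c) now give the following. For each $R$ there is $T>0$ such that all data in $\HH^\infty$ with
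\begin{equation}\label{data}
\|U(0)\|_{\HH^s}\le R,\qquad \|\eta(0)-\eta_0\|_{L^\infty}\le h/4
\end{equation}
have smooth solutions on $[0,T]$, and these satisfy
\begin{equation}\label{uniform}
\|U\|_{L^\infty\HH^s}+\|U\|_{L^p\WW^r}\le\FF(R),\qquad \|\eta(t)-\eta_0\|_{L^\infty}\le h/2.
\end{equation}

\subsection{Existence and continuity}
We use Tao's frequency envelopes \cite{Tao} in the usual way; see \cite{ABITZ} for an abstract version. Let $W$ range over a small ball around $(\eta_0,\psi_0)$ in $\HH^s$. For all large $n$, independently of $W$, the data $P_{\le2^n}W$ satisfy \eqref{data} with a fixed $R$. Let $U^n$ be the corresponding solutions, and set
\[
c_n=\sum_{k\ge0}2^{-|n-k|}\|P_{2^k}W\|_{\HH^s}.
\]
The sequence $(c_n)$ lies in $\ell^2$ and depends continuously on $W$. By \eqref{uniform} and Theorem~\ref{t:PN}(c),(d),
\[
\|U^n\|_{L^\infty\HH^{s+1}}\lesssim2^nc_n,\qquad \|U^{n+1}-U^n\|_{L^\infty\HH^{s-\frac32}}\lesssim2^{-\frac32n}c_n.
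\]
Thus $\|P_{2^k}(U^{n+1}-U^n)\|_{L^\infty\HH^s}\lesssim2^{-|n-k|}c_n$, and Young's inequality gives
\[
\|U^{n'}-U^n\|_{L^\infty\HH^s}^2\lesssim\sum_{j\ge n}c_j^2,\qquad n'>n.
\]
So $U^n$ converges in $C([0,T];\HH^s)$, uniformly for $W$ in compact sets. By \eqref{basic}, the limit solves \eqref{zak} with data $W$. It inherits \eqref{uniform}, which gives i) and ii). For fixed $n$, the map $W\mapsto U^n$ is continuous into $C([0,T];\HH^s)$, by interpolation between (c) and (d). The limit is therefore continuous as well, which is iii).

\subsection{Uniqueness}
Theorem~\ref{t:PN}(d) gives uniqueness among admissible solutions in $L^p\WW^r$, as in \cite{PN,N}. To obtain uniqueness in all of $C([0,T];\HH^s)$, we show that this extra condition is automatic.

\begin{lemma}\label{l:auto}
Every admissible solution $U\in C([0,T];\HH^s)$ belongs to $L^p\WW^r$.
\end{lemma}

\begin{proof}
For admissible $U,U'$ in a bounded subset of $\HH^s$, the functions \eqref{u} satisfy
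\begin{equation}\label{ulip}
\|P_\lambda(u-u')\|_{H^{s-\half}}\lesssim\lambda^2\|U-U'\|_{\HH^{s-\frac52}}+\|U-U'\|_{\HH^{s-\frac32}}.
\end{equation}
Indeed, the first term accounts for the change in $\eta,\psi$ with the symbols held fixed. By the product rules, Sobolev embedding and \eqref{basic}, the changes in the symbols are $O(\|U-U'\|_{\HH^{s-3/2}})$ in the following spaces: $C_*^{-1/2}$ for $\mathsf p_0$ and $\mathsf q$, $C_*^{-1}$ for $B$, and $C_*^{-3/2}$ for $\mathsf p_1\cdot\nabla^2\eta$. A homogeneous symbol of order $l$ and regularity $C_*^{-\rho}$, $\rho>0$, defines an operator of order $l+\rho$ \cite[Proposition 2.12]{ABZgrav}. So these changes produce operators of order $1$ acting on $\eta\in H^{s+\half}$, and of order $\half$ acting on $\psi-T_B\eta\in H^s$. This gives the second term.

Now let $U_\nu=P_{\le\nu^2}U$, which is admissible for large $\nu$, and define $u_\nu,V_\nu,f_\nu$ from $U_\nu$ as in Lemma~\ref{l:transfer}. By \eqref{basic}, the error
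\[
E=\D_tU_\nu-\NN(U_\nu)=(P_{\le\nu^2}-1)\NN(U)+\NN(U)-\NN(U_\nu)
\]
is $O(1)$ in $\HH^{s-\frac32}$ and $O(\nu^{-2})$ in $\HH^{s-\frac52}$. By \eqref{ulip}, $P_\lambda u_\nu$ is Lipschitz in time. Let $\tau$ be a point of differentiability, and let $U'$ be the local smooth solution with $U'(\tau)=U_\nu(\tau)$. At time $\tau$ we have $\D_t(U_\nu-U')=E$ and $P_\lambda(f_\nu-f')=\D_tP_\lambda(u_\nu-u')$. Apply \eqref{ulip} to $U_\nu(t)$ and $U'(t)$, divide by $t-\tau$, and let $t\downarrow\tau$. Together with Theorem~\ref{t:PN}(a) for $U'$, this gives
\[
\|P_\lambda f_\nu(\tau)\|_{H^{s-\half}}+\|V_\nu(\tau)\|_{W^{1,\infty}}\lesssim\lambda^2\nu^{-2}+1+\|U_\nu(\tau)\|_{\WW^r}.
\]

Set $y(\nu)=1+\sum_{\lambda\le\nu}\|P_\lambda U\|_{L^p\WW^r}$. Since $P_\lambda U_\nu=P_\lambda U$ for $\lambda\le\nu$, Lemma~\ref{l:transfer} applied to $U_\nu$ yields
\[
y(\nu)\le Cy(\nu^2)^{1/p}
\]
for all large $\nu$. Bernstein's inequality gives $y(\nu)\le C\nu$. Iterating $k$ times, we obtain $y(\nu)\le C^2\nu^{(2/p)^k}$. As $p>2$, letting $k\to\infty$ shows that $y$ is bounded.
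\end{proof}

By Lemma~\ref{l:auto} and Theorem~\ref{t:PN}(d), any solution in $C([0,T];\HH^s)$ with the given data agrees with the one constructed above for as long as it is admissible. By \eqref{uniform} and continuity, it is admissible on all of $[0,T]$. This completes the proof of Theorem~\ref{t:main}.

\end{document}
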